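\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MAXIP}{\operatorname{MAX\text{-}IP}}
\newcommand{\Chamfer}{\operatorname{Chamfer}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calT}{\mathcal{T}}

\title{An Elementary Proof of the Near-Optimal Dimension Lower Bound\\
for Single-Vector Embeddings of Maximum Inner Product Similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
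The maximum inner product similarity (MAX-IP) of a unit vector and a cloud of
$m$ unit vectors can be approximated to error $\eps$ by one inner product in
dimension $m^{O(1/\eps^2)}$. Jayaram, Lin, Mirrokni and Woodruff showed that
dimension $m^{\Omega_\delta(1/\eps^{2-2\delta})}$ is necessary, for every fixed
$\delta>0$ and all $m$ above a polynomial in $1/\eps$. Their proof rests on two
theorems of Sherstov: the pattern matrix method, and the near-linear
approximate degree of constant-width DNF formulas.

We give a short, self-contained proof of the same result that invokes neither
theorem. Its core is a random process that passes one bit through a constant
number of Bloom filters. Any $n^{1-\delta}$ of the $n$ output bits reveal
nothing about the input bit, yet a constant-width DNF recovers it. The analysis
needs one finite-difference identity, union bounds and Markov's inequality.
Bessel's inequality then gives the dimension bound.
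\end{abstract}

\section{Introduction}

A single-vector retrieval model scores a query against a document with one
inner product. A late-interaction model such as ColBERT~\cite{KZ20} stores a
point cloud for each item and uses the score
\[
  \Chamfer(Q,X)=\frac1{|Q|}\sum_{q\in Q}\MAXIP(q,X),
  \qquad
  \MAXIP(q,X)=\max_{x\in X}\langle q,x\rangle .
\]
One measure of the extra power of point clouds is the dimension that single
vectors need in order to reproduce these scores to additive error $\eps$.

For clouds of at most $m$ unit vectors and datasets of size
$2^{\operatorname{poly}(m)}$, MUVERA~\cite{DHJLM24} achieves dimension
$m^{O(1/\eps^2)}$ when $m$ is polynomially large in $1/\eps$.
Jayaram~\cite{Jay26} proved the lower bound $(\eps^2m)^{\Omega(1/\eps)}$.
Jayaram, Lin, Mirrokni and Woodruff~\cite{JLMW26} then raised the exponent to
$1/\eps^{2-2\delta}$ for every fixed $\delta>0$. Their argument is a reduction.
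Its difficulty lies in Sherstov's theorem that constant-width DNF formulas can
have approximate degree $\Omega(n^{1-\delta})$~\cite{She22}, which has a long
proof of its own. We ask:
\begin{center}
\emph{Is there a short proof of the near-optimal bound from first principles?}
\end{center}

\subsection{Our result}

We give such a proof. The statement below is the main theorem
of~\cite{JLMW26}, with the bounds $m^{O_\delta(1)}$ on the ambient dimension
and on the logarithm of the dataset size replaced by $m$.

\begin{theorem}[Main theorem]\label{thm:main}
For each $\delta\in(0,1)$ there are $A_\delta,c_\delta>0$ and
$\eps_\delta\in(0,1/12)$ with the following property. Let $0<\eps<\eps_\delta$
and let $m\ge(1/\eps)^{A_\delta}$ be an integer. Then, for some $d\le m$, there
are a set $\calQ$ of unit vectors in $\R^d$ and a family $\calX$ of nonempty
sets of at most $m$ unit vectors in $\R^d$, with $|\calQ|,|\calX|\le2^m$, such
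that whenever $\Phi_Q:\calQ\to\R^D$ and $\Phi_X:\calX\to\R^D$ satisfy
\begin{equation}\label{eq:embedding}
  \bigl|\langle\Phi_Q(q),\Phi_X(X)\rangle-\MAXIP(q,X)\bigr|\le\eps
  \qquad(q\in\calQ,\ X\in\calX),
\end{equation}
we have
\[
  D\ge m^{c_\delta/\eps^{2-2\delta}}.
\]
\end{theorem}

The two proofs compare as follows.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Step & Proof in~\cite{JLMW26} & This paper\\
\midrule
Hard DNF & cited from~\cite{She22} & random layered graph (Section~\ref{sec:dnf})\\
Geometry & width padding, dummy coordinate & one identity (Section~\ref{sec:geometry})\\
Rank bound & cited from~\cite{She11} & Bessel's inequality (Section~\ref{sec:rank})\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Technical overview}

We want to encode a bit as a random string of length $n\approx1/\eps^2$, so
that any $n^{1-\delta}$ coordinates hide the bit but a constant-width DNF
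recovers it.

The building block encodes a bit as a random subset of $t^3$ slots. The subset
is nonempty if the bit is $1$ and is usually empty if the bit is $0$. Any $t$
slots reveal nothing, although the expected size of the subset is only
$O(\sqrt t)$. The proof exploits this gap between $\sqrt t$ and $t$.

Given a layer of bits, we encode each of them in this way and insert all the
chosen slots into a Bloom filter. That is, each slot has a constant number of
random positions in the next layer, and a chosen slot sets these positions to
$1$. We make the next layer $t^{3/4}$ times as long as the current one.
\begin{itemize}
\item Since $t^{3/4}\gg\sqrt t$, the filter is sparse and has no false
positives. So a chosen slot is certified by a constant number of bits of the
next layer.
\item Since $t^{3/4}\ll t$, a union bound shows that any $t^{3/4}k$ bits of the
next layer touch $t$ slots of fewer than $k$ current bits, provided that $k$ is
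a small enough fraction of the layer. They reveal nothing about the other
current bits.
\end{itemize}
Thus each layer multiplies the length and the hiding threshold by the same
factor. After $L$ layers their ratio is still a fixed power of $t$, which is
$n^{O(1/L)}$, and certificates still have constant size.

For the geometry, a document is a table with $n$ rows and $B=m^{\Omega(1)}$
columns, and a query selects one entry from each row. Their MAX-IP is
proportional to the largest number of literals that the selected string
satisfies in a term of the DNF. Averaging a rank-$D$ approximation gives a
function of the selected string. Its Fourier coefficients of order $j$ are
$O(\sqrt{D/B^j})$, so it can detect the hidden bit only if
$D\ge B^{\Omega(n^{1-\delta})}$.

\subsection{Related work}

The closest work is~\cite{JLMW26}. We keep its plan of passing from a hard DNF
to a MAX-IP matrix. We also keep its encoding, which extends that
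of~\cite{Jay26} and has one document vector for each term and choice of
columns. Section~\ref{sec:rank} is a lossy form of Sherstov's pattern matrix
method~\cite{She11}; the loss is harmless because $B$ may be polynomially
larger than $n$. A separation for rankings, as opposed to scores, appears
in~\cite{AABGS26}.

Theorem~\ref{thm:dnf} is a non-explicit form of Sherstov's DNF
theorem~\cite{She22}, and our contribution is its proof. The strategy of
repeatedly composing with OR and compressing the resulting sparse input is due
to Bun and Thaler~\cite{BT17}. They use a correction step to force a dual
witness onto inputs of low weight. Sherstov reaches constant width by a
number-theoretic amplification method. We instead compress with a Bloom
filter~\cite{Blo70} and get exact hiding from expansion, so we need only the
\emph{expected} weight and no correction step. Expansion is used in a related
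way in Siegel's hash functions~\cite{Sie04} and in Razborov's hardness
condensation~\cite{Raz16}.

Our building block is a variant of the dual polynomials for OR of
\v{S}palek~\cite{Spa08} and of Bun and Thaler~\cite{BT15}. The view of dual
polynomials as pairs of indistinguishable distributions comes from Bogdanov,
Ishai, Viola and Williamson~\cite{BIVW16}. Elementary lower bounds for problems
with small certificates were recently given in~\cite{AKV26}. They concern
quantum query complexity and do not bound approximate degree or rank.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. For $S\subseteq[n]$ and $z\in\{\pm1\}^n$ let
$\chi_S(z)=\prod_{j\in S}z_j$. These characters are orthonormal under the
uniform distribution. Every $p:\{\pm1\}^n\to\R$ equals
$\sum_S\widehat p(S)\chi_S$, where $\widehat p(S)=\E_z[p(z)\chi_S(z)]$.

We describe a monotone DNF of width $W$ by a nonempty set
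$\calT\subseteq[n]^W$ of \emph{terms}. A term is a tuple $T=(T_1,\dots,T_W)$
and may repeat an index. The \emph{score} of $z\in\{\pm1\}^n$ is
\[
  g_\calT(z)=\max_{T\in\calT}\ \bigl|\{i\in[W]:z_{T_i}=1\}\bigr|.
\]
Thus $g_\calT(z)=W$ if $z$ satisfies the DNF, and $0\le g_\calT(z)\le W-1$
otherwise.

\section{Hard DNFs from a Random Layered Graph}\label{sec:dnf}

\begin{theorem}[Hard DNF]\label{thm:dnf}
Fix an integer $L\ge1$ and let $W=(6L+52)^L$. Let $r$ be a sufficiently large
integer, and put $n=r^{3L+13}$ and $k=r^{3L}$. There are a nonempty
$\calT\subseteq[n]^W$ and random strings $Z^0,Z^1\in\{\pm1\}^n$ such that
\begin{enumerate}
\item[(a)] $Z^0$ and $Z^1$ have the same distribution on every set of fewer
than $k$ coordinates;
\item[(b)] $\Pr[g_\calT(Z^1)=W]=1$ and $\Pr[g_\calT(Z^0)=W]\le1/4$.
\end{enumerate}
\end{theorem}

\subsection{Hiding one bit in a small set}

\begin{lemma}\label{lem:gadget}
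For every integer $t\ge7$ there are random sets $F_0,F_1\subseteq[t^3]$ such
that
\begin{enumerate}
\item[(i)] $F_0\cap I$ and $F_1\cap I$ have the same distribution whenever
$|I|\le t$;
\item[(ii)] $F_1$ is never empty, and $\Pr[F_0\ne\emptyset]\le7/t$;
\item[(iii)] $\E|F_0|=\E|F_1|\le4\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a polynomial of degree at most $t$, and let
$R(x)=(P(x)-P(1))/(x-1)$. The polynomial $j\mapsto R(tj^2)$ has degree less
than $2t$, so its finite difference of order $2t$ vanishes:
\[
  \sum_{j=-t}^{t}(-1)^j\binom{2t}{t+j}R(tj^2)=0 .
\]
Divide by $\binom{2t}{t}$ and pair $j$ with $-j$. With
\[
  w_j=\frac{2}{tj^2-1}\cdot\frac{\binom{2t}{t+j}}{\binom{2t}{t}}
  \qquad(j\in[t]),
\]
this gives $P(1)-P(0)+\sum_j(-1)^jw_j\,(P(tj^2)-P(1))=0$, that is,
\begin{equation}\label{eq:moments}
  P(0)+\sum_{j\text{ odd}}w_jP(tj^2)
  =\Bigl(1-\sum_j(-1)^jw_j\Bigr)P(1)+\sum_{j\text{ even}}w_jP(tj^2).
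\end{equation}
Since $\sum_jw_j\le\sum_j4/(tj^2)\le7/t\le1$, all coefficients
in~\eqref{eq:moments} are nonnegative. Taking $P=1$ shows that the two sides
have the same total weight, which is at least $1$. After division by this
weight, \eqref{eq:moments} reads $\E P(N_0)=\E P(N_1)$ for two random integers
$N_0,N_1\in\{0,\dots,t^3\}$. Let $F_\sigma$ be a uniformly random subset of
$[t^3]$ of size $N_\sigma$.

For a set $J$ of size at most $t$, the probability
$\Pr[J\subseteq F_\sigma]=\E\binom{N_\sigma}{|J|}/\binom{t^3}{|J|}$ does not
depend on $\sigma$. Inclusion--exclusion gives (i). Part (ii) can be read off
from~\eqref{eq:moments}. Finally,
\[
  \E N_1=\E N_0\le\sum_jw_j\,tj^2
  \le4\sum_{j=1}^t\frac{\binom{2t}{t+j}}{\binom{2t}{t}}
  \le\frac{2\cdot4^t}{\binom{2t}{t}}\le4\sqrt t.\qedhere
\]
\end{proof}

\subsection{The layered construction}

Put $t=r^4$ and $h=6L+52$, so that $W=h^L$. In the rest of this section $L$ is
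fixed and $r\to\infty$.

\paragraph{The graph.}
There are layers $V_0,\dots,V_L$. Layer $V_0$ is a single \emph{root}, and
$|V_\ell|=r^{3\ell+13}$ for $\ell\ge1$. We identify $V_L$ with $[n]$. Each node
of $V_\ell$ with $\ell<L$ owns $t^3=r^{12}$ \emph{slots}. Each slot has $h$
\emph{targets} in $V_{\ell+1}$. All targets are chosen independently and
uniformly.

\paragraph{The strings.}
Given $\sigma\in\{0,1\}$, \emph{mark} the root if $\sigma=1$, and process the
layers $V_0,\dots,V_{L-1}$ in order. Each node independently \emph{fires} a
subset of its slots, distributed as $F_1$ if the node is marked and as $F_0$ if
it is not. A node of the next layer is marked exactly when it is a target of a
fired slot. At the end, let $Z^\sigma_j=1$ if $j\in V_L$ is marked, and
$Z^\sigma_j=-1$ otherwise.

\paragraph{The DNF.}
The only \emph{certificate} of a node $j\in V_L$ is the tuple $(j)$. A
certificate of any other node is obtained by choosing one of its slots and
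concatenating one certificate of each of the $h$ targets. Let
$\calT\subseteq[n]^W$ be the set of certificates of the root. It depends only
on the graph.

\begin{lemma}[Hiding]\label{lem:hiding}
With probability $1-o(1)$, the graph is such that
Theorem~\ref{thm:dnf}(a) holds.
\end{lemma}

\begin{proof}
Let $k_\ell=r^{3\ell}$. For $S\subseteq V_{\ell+1}$, call a node of $V_\ell$
\emph{heavy} for $S$ if at least $t$ of its slots have a target in $S$. If
$|S|=k_{\ell+1}$, a given slot has a target in $S$ with probability at most
$hr^{-13}$. So the nodes of $V_\ell$ are heavy independently, each with
probability at most $(r^{12}\cdot hr^{-13})^t\le2^{-t}$. The probability that
some such $S$ has $k_\ell$ heavy nodes is therefore at most
\[
  n^{k_{\ell+1}}\,n^{k_\ell}\,2^{-tk_\ell}
  =\bigl(n^{r^3+1}\,2^{-r^4}\bigr)^{k_\ell}=o(1).
\]
Fix a graph in which, for every $\ell<L$, every $S\subseteq V_{\ell+1}$ of size
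at most $k_{\ell+1}$ has fewer than $k_\ell$ heavy nodes.

We show by induction on $\ell$ that the distribution of the marks on any set of
fewer than $k_\ell$ nodes of $V_\ell$ does not depend on $\sigma$. For $\ell=0$
the set is empty. Let $S\subseteq V_{\ell+1}$ with $|S|<k_{\ell+1}$. The marks
on $S$ are determined by which of the slots with a target in $S$ fire. Given
the marks on $V_\ell$, the nodes fire independently. A node that is not heavy
has fewer than $t$ such slots, so by Lemma~\ref{lem:gadget}(i) the distribution
of its firing on them does not depend on its mark. Hence the conditional
distribution of the marks on $S$ depends only on the marks of the heavy nodes.
There are fewer than $k_\ell$ of these, and the induction hypothesis applies.
The case $\ell=L$ is (a).
\end{proof}

\begin{lemma}[Decoding]\label{lem:decoding}
Always $g_\calT(Z^1)=W$. Over the choice of both the graph and the firings,
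$\Pr[g_\calT(Z^0)=W]=o(1)$.
\end{lemma}

\begin{proof}
A marked node outside $V_L$ fires at least one slot, and all targets of that
slot are marked. By induction from $V_L$ back to the root, every marked node
has a certificate whose entries are all marked. This proves the first claim.

Now let $\sigma=0$. Call a node \emph{active} if it fires a slot, or if it lies
in $V_L$ and is marked. A \emph{false positive} is an unfired slot whose
targets are all active. Suppose that there is no false positive. Then every
node that has a certificate with all entries marked is active. This is clear in
$V_L$. For an earlier node, the targets of the slot used by the certificate are
active by induction, so that slot has fired. The root is active with
probability at most $7/t$, so it remains to show that false positives exist
with probability $o(1)$.

Each node fires at most $4r^2$ slots in expectation, and
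$|V_{\ell+1}|\ge r^3|V_\ell|$. So the expected fraction of marked nodes in
$V_{\ell+1}$ is at most $4h/r$, and the expected fraction of active nodes is at
most $4h/r+7/t$. By Markov's inequality, with probability $1-o(1)$ the active
fraction is at most $r^{-1/2}$ in each of $V_1,\dots,V_L$.

Condition on any outcome of the firings and of the targets of the fired slots
for which this holds. The outcome determines the active nodes. The process
never looks at the targets of unfired slots, so these are still independent and
uniform. Each unfired slot is thus a false positive with probability at most
$r^{-h/2}=r^{-3L-26}$. There are at most $nr^{12}=r^{3L+25}$ slots in total,
and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dnf}]
By Lemma~\ref{lem:decoding} and Markov's inequality, a random graph satisfies
(b) with probability $1-o(1)$. By Lemma~\ref{lem:hiding} the same is true of
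(a). Fix a graph that satisfies both.
\end{proof}

\section{Realizing the Score by MAX-IP}\label{sec:geometry}

Take $n,k,W,\calT,Z^0,Z^1$ from Theorem~\ref{thm:dnf}, write $g=g_\calT$, and
let $B\ge2$ be an integer. Queries are indexed by $a\in[B]^n$, and documents by
tables $y\in\{\pm1\}^{n\times B}$. The \emph{selected string} is
$y|_a=(y_{1,a_1},\dots,y_{n,a_n})$.

We work in $\R^{WnB}$, with orthonormal basis $e_{i,j,b}$ for $i\in[W]$,
$j\in[n]$ and $b\in[B]$. Define
\[
  q_a=\frac1{\sqrt{Wn}}\sum_{i=1}^W\sum_{j=1}^ne_{i,j,a_j},
  \qquad
  X_y=\Bigl\{\frac1{\sqrt W}\sum_{i=1}^Wy_{T_i,b_i}\,e_{i,T_i,b_i}
  \ :\ T\in\calT,\ b\in[B]^W\Bigr\}.
\]
All of these are unit vectors, and $1\le|X_y|\le(nB)^W$.

\begin{proposition}\label{prop:realization}
For all $a$ and $y$, we have $\MAXIP(q_a,X_y)=g(y|_a)/(W\sqrt n)$.
\end{proposition}

\begin{proof}
Let $z=y|_a$. The vector of $X_y$ indexed by $(T,b)$ has inner product
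\[
  \frac1{W\sqrt n}\sum_{i:\ b_i=a_{T_i}}z_{T_i}
\]
with $q_a$. Since $B\ge2$, the choice of $b$ can include or omit each index $i$
freely. The best choice includes exactly those with $z_{T_i}=1$. Now maximize
over $T$.
\end{proof}

\section{Approximate Rank of the MAX-IP Matrix}\label{sec:rank}

\begin{lemma}\label{lem:rank}
Let $B\ge n^4$. If a real matrix $G$ of rank at most $D$ satisfies
$|G(a,y)-g(y|_a)|\le1/4$ for all $a$ and $y$, then $D\ge B^{k/2}/(32W)^2$.
\end{lemma}

\begin{proof}
Choose $a$ and $y$ independently and uniformly, so that $y|_a$ is uniform, and
let
\[
  p(z)=\E\bigl[G(a,y)\bigm| y|_a=z\bigr].
\]
Then $|p-g|\le1/4$ everywhere. Theorem~\ref{thm:dnf}(b) gives
$\E g(Z^1)-\E g(Z^0)\ge3/4$. By Theorem~\ref{thm:dnf}(a), each $\chi_S$ with
$|S|<k$ has the same expectation under $Z^0$ and $Z^1$. Therefore
\begin{equation}\label{eq:tail}
  \frac14\le\E p(Z^1)-\E p(Z^0)\le2\sum_{|S|\ge k}|\widehat p(S)|.
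\end{equation}

Fix $S$. View the rows $G_a=G(a,\cdot)$ as functions of $y$, with inner product
$\langle u,v\rangle=\E_y[u(y)v(y)]$. Then $\|G_a\|\le W+1/4\le2W$. Let $\Pi$ be
the orthogonal projection onto the span of the rows, which has dimension at
most $D$. Put $\psi_a(y)=\chi_S(y|_a)=\prod_{j\in S}y_{j,a_j}$. For uniform
$a$, the function $\psi_a$ is uniform over $B^{|S|}$ distinct characters of
$y$, and these are orthonormal. Bessel's inequality, applied to each vector of
an orthonormal basis of the span, gives $\E_a\|\Pi\psi_a\|^2\le D/B^{|S|}$. By
Cauchy--Schwarz,
\[
  |\widehat p(S)|=\bigl|\E_a\langle G_a,\psi_a\rangle\bigr|
  =\bigl|\E_a\langle G_a,\Pi\psi_a\rangle\bigr|
  \le2W\sqrt D\,B^{-|S|/2}.
\]
There are at most $n^j\le B^{j/4}$ sets of size $j$, and $B^{1/4}\ge2$.
So~\eqref{eq:tail} yields
\[
  \frac14\le4W\sqrt D\sum_{j\ge k}B^{-j/4}\le8W\sqrt D\,B^{-k/4}.\qedhere
\]
\end{proof}

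\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\lceil13/(3\delta)\rceil$, $W=(6L+52)^L$ and $A_\delta=16W$. For $\eps$
sufficiently small in terms of $\delta$, apply Theorem~\ref{thm:dnf} with
$r=\lfloor(4W\eps)^{-2/(3L+13)}\rfloor$. Since $3L/(3L+13)\ge1-\delta$, we have
\[
  n\le(4W\eps)^{-2},
  \qquad
  k\ge\frac{\kappa}{\eps^{2-2\delta}},
  \qquad\text{where }\kappa=2^{-3L}(4W)^{-2}.
\]
Let $B=\lfloor m^{1/(2W)}\rfloor$. The hypothesis on $m$ gives
$m^{1/(2W)}\ge\eps^{-8}\ge n^4$. Hence $B\ge n^4$ and $B\ge m^{1/(4W)}$.

\medskip\noindent\emph{The dataset.}
Let $\calQ=\{q_a\}$ and $\calX=\{X_y\}$ be as in Section~\ref{sec:geometry}.
The size of each cloud and the ambient dimension $WnB$ are both at most
$(nB)^W\le B^{2W}\le m$. Also $|\calQ|,|\calX|\le2^{nB}\le2^m$.

\medskip\noindent\emph{Dimension lower bound.}
Given maps satisfying~\eqref{eq:embedding}, let
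\[
  G(a,y)=W\sqrt n\,\langle\Phi_Q(q_a),\Phi_X(X_y)\rangle .
\]
This matrix has rank at most $D$. By Proposition~\ref{prop:realization}, each
entry is within $W\sqrt n\,\eps\le1/4$ of $g(y|_a)$. For small $\eps$ we have
$B^{k/4}\ge2^k\ge(32W)^2$, so Lemma~\ref{lem:rank} gives
\[
  D\ge\frac{B^{k/2}}{(32W)^2}\ge B^{k/4}\ge m^{k/(16W)}
  \ge m^{c_\delta/\eps^{2-2\delta}},
  \qquad c_\delta=\frac{\kappa}{16W}.\qedhere
\]
\end{proof}

As in~\cite{JLMW26}, the bound passes to Chamfer similarity.

\begin{corollary}
For the same $\delta$, $\eps$ and $m$, there is a dataset of clouds of at most
$m$ unit vectors whose Chamfer scores cannot all be approximated to error
$\eps$ by inner products in dimension less than
$m^{c_\delta/\eps^{2-2\delta}}$.
\end{corollary}

\begin{proof}
Use the query clouds $\{q\}$ for $q\in\calQ$, for which
$\Chamfer(\{q\},X)=\MAXIP(q,X)$.
\end{proof}

\paragraph{The point-cloud threshold.}
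Our proof gives $A_\delta=16(6L+52)^L$ with $L=\lceil13/(3\delta)\rceil$, and
the graph in Section~\ref{sec:dnf} is shown to exist rather than constructed.
The question from~\cite{JLMW26} of whether $m\gtrsim1/\eps^2$ suffices is not
addressed by this argument.

\end{document}
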